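\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bi}{\boldsymbol{\iota}}
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\bK}{\boldsymbol{K}}

\begin{document}
\title{Unbounded Stochastic Generators of Completely Positive Cocycles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum Stochastic Equations, Conditional Complete Positivity, Unbounded Generators, Dilations.}

\begin{abstract}
A linear quantum stochastic equation over a unital C*-algebra, with densely defined structural maps and noise of any dimension, is shown to have a completely positive (CP) solution if and only if the matrix of these maps is conditionally CP. No boundedness, normalisation or semigroup hypothesis is needed. The solution is unique, and is a cocycle over the algebra, as soon as the vacuum entry of the matrix satisfies the Lumer--Phillips range condition. Without that condition both conclusions can fail, but in the contractive case, or with countably many noise channels, the equation is always solved by a normal CP cocycle over a larger von Neumann algebra. The general form of the unbounded generators is found, and all w*-continuous contractive CP cocycles, differentiable or not, are described by it.
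\end{abstract}
\maketitle

\section{The Quantum Stochastic Equation and its CP Solutions.}

Irreversible dynamics driven by quantum noise is described by completely positive (CP) maps $\phi_t$ of an operator algebra which obey an equation
\begin{equation}\label{qsde}
\dd\phi_t(X)=\sum_{\mu,\nu}\phi_t\left(\alpha^\mu_\nu(X)\right)\dd A^\nu_\mu ,\qquad \phi_0(X)=X,
\end{equation}
in the integrators of Hudson and Parthasarathy \cite{HP}. Belavkin \cite{B1} proved that the matrix $\bl=\ba+\boldsymbol{\delta}$ must be conditionally CP if the solution is CP. For bounded maps over a von Neumann algebra, and finitely many noise channels, he obtained the converse together with the general form
\begin{equation}\label{form}
\bl(X)=\bp(X)-\bK^\dagger\bi(X)-\bi(X)\bK ,
\end{equation}
where $\bp$ is CP; see also \cite{LP}. Lindsay and Wills \cite{LW1,LW2} extended this to arbitrary noise and to all quasicontractive CP cocycles over a C*-algebra with norm-continuous vacuum semigroup.

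For unbounded maps, the existence theorems known to us need further analytic hypotheses. In \cite{B2} the form (\ref{form}) is given in advance, with conditions on its coefficients. In \cite{AK,LW2} the cocycle is assembled from the semigroups associated with a total set of coherent amplitudes, all of which must first be generated. In \cite{BW} the growth of the iterated structural maps is restricted.

We prove that conditional complete positivity alone is necessary and sufficient for a CP solution (Theorem \ref{exist}), and that the vacuum semigroup alone has to be generated to obtain a unique solution and a cocycle (Theorem \ref{unique}). We then find the unbounded counterpart of (\ref{form}), which also describes the cocycles satisfying no equation (\ref{qsde}) (Theorems \ref{dilation} and \ref{structure}). The classical prototype of the first result is the solvability of the martingale problem under the positive maximum principle \cite[Chapter 4]{EK}. Only linear maps are considered here, not the nonlinear analytic maps also allowed in \cite{B1}.

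Let $\B\subseteq B(\h)$ be a C*-algebra containing $I$, and let $\A\ni I$ be a norm-dense self-adjoint subspace of $\B$. Representations are unital, and no separability is assumed. The noise channels are labelled by an arbitrary set $J$. We write $\kk=\ell^2(J)$, with basis $(e_n)$, and $\kk_0$ for the span of this basis, and we put $\hat c=(1,c)\in\hat\kk=\C\oplus\kk$ for $c\in\kk$. The indices $\mu,\nu$ run over $\{0\}\cup J$, where $0$ replaces the indices $\pm$ of \cite{B1}. A \emph{corner} of a matrix is its restriction to $\{0\}\cup J_0$, where $J_0\subseteq J$ has a finite number $d$ of elements. Inequalities between infinite matrices are understood corner by corner.

The structural maps are any linear maps $\alpha^\mu_\nu:\A\to\B$ with $\alpha^\mu_\nu(X^\dagger)=\alpha^\nu_\mu(X)^\dagger$. We set $\lambda^n_n(X)=\alpha^n_n(X)+X$ for $n\in J$, and $\lambda^\mu_\nu=\alpha^\mu_\nu$ otherwise. With matrix units $E_{\mu\nu}$, put
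\[
\bi(X)=X\otimes E_{00},\qquad
\lambda(a,X,c)=\sum_{\mu,\nu}\overline{\hat a^\mu}\,\lambda^\mu_\nu(X)\,\hat c^\nu\quad(a,c\in\kk_0).
\]
All these maps act entrywise on matrices over $\A$. We call $\bl$ \emph{conditionally CP} if, for every corner, every positive $X\in M_n(\A)$ and every positive functional $\varrho$ on $M_n(\B)\otimes M_{1+d}$,
\begin{equation}\label{ccp}
\varrho\left(\bi(X)\right)=0\quad\Longrightarrow\quad\varrho\left(\bl(X)\right)\geq0 .
\end{equation}
This is the condition of \cite{B1}, taken in the universal representation.

A \emph{CP kernel} on a set is a family of linear maps $\psi(f,\cdot,g):\B\to B(H)$, indexed by pairs of its points, such that $[\psi(f_i,X_{ij},f_j)]\geq0$ for all finite sequences $(f_i)$ and all $[X_{ij}]\geq0$. The Stinespring construction gives a representation $\pi'$ and bounded operators $W(g)$ with
\begin{equation}\label{stine}
\psi(f,X,g)=W(f)^\dagger\pi'(X)W(g).
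\end{equation}
In particular $\|\psi(f,\cdot,g)\|^2\leq\|\psi(f,I,f)\|\,\|\psi(g,I,g)\|$.

Below, $f$ and $g$ are right-continuous step functions $\mathbb{R}_+\to\kk_0$ with finitely many jumps. Vectors of $\kk_0$ are identified with constant functions, and $f^s=f(s+\cdot)$. We denote by $f_t^\otimes$ the exponential vector of $f$ in the Fock space $\mathcal{F}_t$ over $L^2([0,t);\kk)$, so that $\langle f^\otimes_t|g^\otimes_t\rangle=\exp\int_0^t\langle f|g\rangle$.

A \emph{CP family} consists of CP kernels $\phi_t(f,X,g)$, $t\geq0$, which depend only on the restrictions of $f,g$ to $[0,t)$. It is \emph{contractive} if always
\[
\left[\phi_t(f_i,I,f_j)\right]\leq\left[\langle f^\otimes_{i,t}|f^\otimes_{j,t}\rangle I\right].
\]
By (\ref{stine}) this means that the kernels are the matrix elements, between exponential vectors, of CP contractions $\B\to B(H\otimes\mathcal{F}_t)$. A CP family is a \emph{CP cocycle over} $\B$ if it takes values in $\B$ and
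\[
\phi_0(f,X,g)=X,\qquad\phi_{s+t}(f,X,g)=\phi_s\left(f,\phi_t(f^s,X,g^s),g\right).
\]
It is a \emph{CP solution with initial value} $\pi$, where $\pi$ is a representation of $\B$, if it is weakly continuous in $t$ and satisfies the usual weak form of (\ref{qsde}),
\begin{equation}\label{weak}
\phi_t(f,X,g)=\pi(X)+\int_0^t\phi_s\left(f,\lambda(f(s),X,g(s)),g\right)\dd s,\qquad X\in\A .
\end{equation}
When $\pi$ is not mentioned it is the identity representation on $\h$. By uniform boundedness a CP solution is locally bounded in $t$. It is therefore locally Lipschitz for $X\in\A$, and norm continuous for all $X\in\B$.

\begin{theorem}\label{exist}
The following are equivalent:
\begin{enumerate}
\item[(i)] The equation (\ref{qsde}) has a CP solution.
\item[(ii)] The matrix $\bl$ is conditionally CP.
\item[(iii)] For each corner there are CP maps $\bp_\tau:B(\h)\to B(\h)\otimes M_{1+d}$, defined for small $\tau>0$, such that in norm
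\[
\bl(X)=\lim_{\tau\downarrow0}\left(\bp_\tau(X)-\tau^{-1}\bi(X)\right),\qquad X\in\A .
\]
\end{enumerate}
In (i) one may equally allow any faithful initial value. Such a solution is contractive if and only if $\ba(I)\leq0$.
\end{theorem}

For $J=\emptyset$ the approximation (iii) is due to Jorgensen \cite[Section VII]{Jo}, who extended the resolvent by Arveson's theorem. We apply his idea to an auxiliary operator $G$ on $\A\otimes M_{1+d}$. The passage to matrices over $\B$ follows Accardi and Kozyrev \cite{AK}, but our $G$ is triangular, like the single-photon master equations of \cite{GJN}.

The limit of the resulting discrete dynamics is taken by the following lemma, a variant of the iterated Stinespring construction of \cite{BS,MS}. A \emph{vector cocycle} on $H$ is a family $V_t(g)\in B(H)$, depending only on $g|_{[0,t)}$, with
\[
V_0(g)=I,\qquad V_{s+t}(g)=V_t(g^s)V_s(g).
\]
A \emph{chain} over a C*-algebra $\mathcal{N}$, with $I\in\mathcal{N}\subseteq B(\h)$, is a partition $0=t_0<\dots<t_m$ with steps $\tau_j=t_j-t_{j-1}$, together with CP kernels $\psi_j(a,\cdot,c):\mathcal{N}\to\mathcal{N}$ on $\kk_0$. For $s=t_p$ and $s+t=t_q$ put
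\[
\psi_{s,t}(f,\cdot,g)=\Psi_{p+1}\circ\dots\circ\Psi_q,\qquad
\Psi_j=\psi_j\left(f(t_{j-1}-s),\cdot,g(t_{j-1}-s)\right).
\]

\begin{lemma}\label{chains}
Let a net of chains be given in which every $s\geq0$ is eventually a partition point. Suppose that for each $c\in\kk_0$ there is $b_c\geq0$ such that, eventually, $\|\psi_j(c,I,c)\|\leq e^{b_c\tau_j}$ for all $j$. Then there are a representation $\pi$ of $\mathcal{N}$, containing the identity representation on $\h$, and a vector cocycle $V$, locally bounded in $t$, such that for all $X,Y\in\mathcal{N}$
\begin{equation}\label{ultra}
\left\|V_t(f)^\dagger\pi(X)V_t(g)-\pi(Y)\right\|\leq\sup_{s\geq0}\,\limsup\left\|\psi_{s,t}(f,X,g)-Y\right\| .
\end{equation}
The upper limit is taken along the net.
\end{lemma}

\begin{proof}
For one chain, start with $H_0=\h$ and $\pi_0=\mathrm{id}$. By (\ref{stine}) there are successively representations $\pi_{t_j}$ on spaces $H_{t_j}$, and operators $W_j(c):H_{t_{j-1}}\to H_{t_j}$, with
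\[
W_j(a)^\dagger\pi_{t_j}(X)W_j(c)=\pi_{t_{j-1}}\left(\psi_j(a,X,c)\right).
\]
Put $V_{s,t}(g)=W_q(g(t_{q-1}-s))\cdots W_{p+1}(g(0)):H_s\to H_{s+t}$. Then
\[
V_{s,r+t}(g)=V_{s+r,t}(g^r)V_{s,r}(g),\qquad
V_{s,t}(f)^\dagger\pi_{s+t}(X)V_{s,t}(g)=\pi_s\left(\psi_{s,t}(f,X,g)\right).
\]
Eventually $\|V_{s,t}(g)\|^2\leq e^{bt}$, where $b=\max_rb_{g(r)}$. Take the ultraproducts of $H_s$, $\pi_s$ and $V_{s,t}(g)$ along an ultrafilter refining the order filter of the net, and keep the same notation. The space $H_0$ contains $\h$ as the constant families. On $H=\bigoplus_{s\geq0}H_s$ let $\pi=\bigoplus_s\pi_s$, and let $V_t(g)$ act on $H_s$ as $V_{s,t}(g)$. The first identity makes $V$ a vector cocycle. The operator in (\ref{ultra}) is diagonal, and the second identity bounds its blocks as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
(i)$\Rightarrow$(ii). This is the argument of \cite{B1}. Let $\phi$ have a faithful initial value $\pi$. Fix a corner and a positive $X\in M_n(\A)$, and put $c_0=0$ and $c_m=e_m$ for $m\in J_0$. The matrix $[\phi_t(c_\mu,X,c_\nu)]$ is positive, and it equals $\pi[X+t\lambda(c_\mu,X,c_\nu)]+o(t)$ in norm. The vectors $\hat c_\mu$ form a basis of $\C^{1+d}$, so $\bi(X)+t\bl(X)\geq-o(t)$. Applying $\varrho$ gives (\ref{ccp}).

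(ii)$\Rightarrow$(iii). Fix a corner. In $M=M_{1+d}$ put $N_0=1$ and $N_m=E_{0m}$ for $m\in J_0$. Define $G:\A\otimes M\to\B\otimes M$ by
\[
G(X\otimes E)=\sum_{\mu,\nu}\lambda^\mu_\nu(X)\otimes N_\mu^\dagger EN_\nu .
\]
This map preserves adjoints. Since $E_{00}N_\nu=E_{0\nu}$, we have
\begin{equation}\label{Giota}
G\left(\bi(X)\right)=\bl(X).
\end{equation}
Let $N$ be the column with entries $N_\nu$, and regard $Y\in M_n(\A\otimes M)$ as a matrix over $\A$. Then $GY=N^\dagger\bl(Y)N$ and $Y=N^\dagger\bi(Y)N$. Applying (\ref{ccp}) to $\varrho=\omega(N^\dagger\cdot N)$, we find for every state $\omega$ that
\begin{equation}\label{minimum}
Y\geq0,\quad\omega(Y)=0\quad\Longrightarrow\quad\omega(GY)\geq0 .
\end{equation}

Let $\tau\|G1\|\leq1/2$. We claim that if $Y=Y^\dagger$ and $Y-\tau GY\geq0$, then $Y\geq0$. Otherwise let $-\kappa<0$ be the least point of the spectrum of $Y$, and choose a state with $\omega(Y)=-\kappa$. By (\ref{minimum}) applied to $Y+\kappa$, we have $\omega(GY)\geq-\kappa\|G1\|$. Hence $\omega(Y-\tau GY)\leq-\kappa/2$, a contradiction.

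It follows that $1-\tau G$ is injective and that its inverse is CP on its range. This range is a self-adjoint subspace of $B(\h)\otimes M$ containing $Q=1-\tau G1\geq1/2$. Conjugation by $Q^{-1/2}$ makes it an operator system. So Arveson's extension theorem \cite{Ar1} extends the inverse to a CP map $R_\tau$ of $B(\h)\otimes M$ into itself. As $R_\tau Q=1$, we have $\|R_\tau\|\leq2$, and
\[
R_\tau Y=Y+\tau R_\tau GY,\qquad Y\in\A\otimes M .
\]
Thus $R_\tau Y\to Y$ for $Y\in\A\otimes M$, and by density for all $Y\in\B\otimes M$. Put $\bp_\tau=\tau^{-1}R_\tau\circ\bi$. By (\ref{Giota}),
\[
\bp_\tau(X)-\tau^{-1}\bi(X)=R_\tau\bl(X)\longrightarrow\bl(X).
\]

(iii)$\Rightarrow$(i). Index a net by finite sets $J_0\subseteq J$, $\mathcal{X}\subseteq\A$, $\sigma\subseteq\mathbb{R}_+$ and an integer $n$. For each index choose a partition containing $\sigma$ whose steps $\tau$ are so small that the error in (iii), for the corner $J_0$, is at most $1/n$ on $\mathcal{X}$. Let $\psi_j(a,X,c)$ be the matrix element of $\tau_j\bp_{\tau_j}(X)$ between $\hat a$ and $\hat c$, the coordinates outside the corner being ignored. These are chains over $B(\h)$. For fixed $a,c\in\kk_0$ and $X\in\A$, along the net,
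\begin{equation}\label{consistent}
\max_j\,\tau_j^{-1}\left\|\psi_j(a,X,c)-X-\tau_j\lambda(a,X,c)\right\|\longrightarrow0 .
\end{equation}
Taking $X=I$ shows that Lemma \ref{chains} applies with $b_c=\|\lambda(c,I,c)\|+1$. We show that the CP family $\phi_t(f,X,g)=V_t(f)^\dagger\pi(X)V_t(g)$ satisfies (\ref{weak}).

First take constants $f=a$, $g=c$, and $t\leq1$. The products $\Pi_r=\Psi_{p+1}\circ\dots\circ\Psi_r$, $p\leq r\leq q$, eventually have norm at most $C=e^{(b_a+b_c)/2}$. Since $\Pi_r-\Pi_{r-1}=\Pi_{r-1}(\Psi_r-\mathrm{id})$, (\ref{consistent}) gives
\[
\limsup\,\max_r\|\Pi_rZ'-Z'\|\leq Ct\|\lambda(a,Z',c)\|,\qquad Z'\in\A .
\]
For $X\in\A$ and $Z=\lambda(a,X,c)$ we have
\[
\Pi_qX-X-tZ=\sum_{j=p+1}^q\tau_j\left(\Pi_{j-1}Z-Z\right)+\sum_{j=p+1}^q\Pi_{j-1}\left(\Psi_jX-X-\tau_jZ\right).
\]
The last sum tends to zero along the net. Hence, by (\ref{ultra}), for every $Z'\in\A$,
\[
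\left\|\phi_t(a,X,c)-\pi(X+tZ)\right\|\leq t\left((C+1)\|Z-Z'\|+Ct\|\lambda(a,Z',c)\|\right).
\]
As $\A$ is dense, the left side is $o(t)$.

For general $f,g$ use $\phi_{t+r}(f,X,g)=V_t(f)^\dagger\phi_r(f^t,X,g^t)V_t(g)$. It shows that $\phi_t(f,X,g)$ is locally Lipschitz in $t$ for $X\in\A$, hence continuous for $X\in\B$. It also shows that the right derivative is $\phi_t(f,\lambda(f(t),X,g(t)),g)$, which is piecewise continuous. This proves (\ref{weak}) with the faithful initial value $\pi$. Compression to $\h$ gives (i).

It remains to treat contractivity. Let $\ba(I)\leq0$, and let $\phi$ be any CP solution. Fix $t$, step functions $f_i$ and vectors $u_i$, and put
\begin{equation}\label{energy}
m_{ij}(s)=\exp\int_s^t\langle f_i|f_j\rangle,\qquad q(s)=\sum_{i,j}m_{ij}(s)\left\langle u_i|\phi_s(f_i,I,f_j)u_j\right\rangle .
\end{equation}
Then $q'(s)=\sum\langle u_i|\phi_s(f_i,Y_{ij},f_j)u_j\rangle$, where
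\[
Y_{ij}=m_{ij}(s)\left(\lambda(f_i(s),I,f_j(s))-\langle f_i(s)|f_j(s)\rangle I\right).
\]
The matrix $[Y_{ij}]$ is the Schur product of a positive scalar matrix and a negative matrix, so $q'\leq0$. The inequality $q(t)\leq q(0)$ is contractivity. Conversely, differentiating the contractivity inequality at $t=0$ for constant functions gives $\pi(\ba(I))\leq0$.
\end{proof}

Suppose that $\A$ is an algebra and that square roots of positive matrices over $\A$ have entries in $\A$. This holds if $\A=\B$, or if $\A$ is the local algebra of a spin system. Then (\ref{ccp}) follows from the positive definiteness of the dissipator of \cite{B1},
\[
\boldsymbol{\Delta}(X,Z)=\bl(X^\dagger Z)-\bi(X)^\dagger\bl(Z)-\bl(X)^\dagger\bi(Z)+\bi(X)^\dagger\bl(I)\bi(Z).
\]
Indeed, write a positive matrix as $Z^\dagger Z$. If $\varrho(\bi(Z^\dagger Z))=0$, then by the Schwarz inequality $\varrho$ annihilates the last three terms of $\boldsymbol{\Delta}(Z,Z)$. So Theorem \ref{exist} applies to every completely dissipative form-generator on such a domain, bounded or not. On a general domain the dissipator is not enough. For $\dd/\dd x$ on $C^1[0,1]\subset C[0,1]$ it vanishes, yet a solution would send the positive function $1-x$ to $1-x-t$.

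For countable $J$ the condition $\ba(I)\leq0$ is only a normalisation. Let $\beta$ be real and let $\gamma$ be a diagonal matrix with entries $\gamma_n>0$. The substitution
\begin{equation}\label{rescale}
\lambda'(a,X,c)=\lambda(\gamma a,X,\gamma c)-\beta X,\qquad\phi'_t(f,X,g)=e^{-\beta t}\phi_t(\gamma f,X,\gamma g)
\end{equation}
is invertible and preserves CP solutions and the cocycle identity. With $\gamma_0=1$, choose the $\gamma_n$ successively so that $\sum_{(\mu,\nu)\neq(0,0)}\gamma_\mu\gamma_\nu\|\lambda^\mu_\nu(I)\|\leq1$, and take $\beta=\|\lambda^0_0(I)\|+1$. Then $\bl'(I)\leq1-E_{00}$, that is, $\ba'(I)\leq0$.

The next theorem adds a hypothesis on the single entry $\lambda=\lambda^0_0$. Its proof adapts the induction on the number of particles used for operator equations by Mohari \cite{Mo}.

\begin{theorem}\label{unique}
Let $\bl$ be conditionally CP, and let $(\kappa-\lambda)\A$ be dense in $\B$ for some $\kappa>\|\lambda(I)\|$. Then the CP solution of (\ref{qsde}) is unique, and it is a CP cocycle over $\B$.
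\end{theorem}

\begin{proof}
The $(0,0)$ entry of $\tau\bp_\tau$ is CP, so its norm is at most $1+\tau\|\lambda(I)\|+o(\tau)$. By Theorem \ref{exist}(iii), $\lambda-\|\lambda(I)\|$ is therefore dissipative. By the Lumer--Phillips theorem the closure $\bar\lambda$ generates a strongly continuous semigroup $P$ on $\B$.

Suppose that $\omega_t\in\B^*$ is locally bounded, w*-continuous in $t$, and satisfies $\omega_t(X)=\int_0^t\omega_s(\lambda(X))\dd s$ on $\A$. This identity extends to the domain of $\bar\lambda$, and there $\frac{\dd}{\dd s}\omega_s(P_{t-s}X)=0$. So $\omega=0$.

More generally, fix $f,g$. Suppose that $\omega^z_t\in\B^*$ is entire in $z\in\C$, w*-continuous in $t$, locally bounded in $(t,z)$, and that
\begin{equation}\label{homog}
\omega^z_t(X)=\int_0^t\omega^z_s\left(\lambda(\bar zf(s),X,zg(s))\right)\dd s,\qquad X\in\A .
\end{equation}
The argument of $\omega^z_s$ is a polynomial in $z$ with constant term $\lambda(X)$. The lowest Taylor coefficient of $\omega^z$ which is not identically zero would thus satisfy the previous equation. Hence $\omega^z=0$.

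For any CP solution, the map $\phi^z_t=\phi_t(\bar zf,\cdot,zg)$ is entire in $z$ and locally bounded in $(t,z)$. To see this, restrict to a corner supporting $f$ and $g$ and apply (\ref{rescale}). The solution becomes contractive, and exponential vectors depend analytically on $z$.

Let $\ell\in B(\h)^*$. For two CP solutions $\phi,\tilde\phi$, the functionals $\ell\circ(\phi^z_t-\tilde\phi^z_t)$ satisfy (\ref{homog}), which gives uniqueness. If $\ell$ vanishes on $\B$, then $\ell\circ\phi^z_t$ satisfies (\ref{homog}), so $\phi$ takes values in $\B$. Finally,
\[
\ell\circ\left(\phi^z_{r+t}-\phi^z_r\circ\phi_t(\bar zf^r,\cdot,zg^r)\right)
\]
satisfies (\ref{homog}) with $f^r,g^r$ in place of $f,g$. This gives the cocycle identity.
\end{proof}

Neither conclusion holds without the range condition, even for $J=\emptyset$. Let $\B=C[-1,1]$ act on $\ell^2([-1,1])$, and let $\lambda(X)=vX'$ on $\A=C^1[-1,1]$, where $v(x)=x^{1/3}(1-x^2)$. Every choice of trajectories $\dot y_t=v(y_t)$, $y_0=x$, gives a CP solution $X\circ y_t$, and there are several choices at $x=0$.

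A CP solution with values in $\B$ would be given by probability measures $p^x_t$ depending w*-continuously on $x$. For $x>0$ choose a nonincreasing $X\in\A$ which is constant on $[-1,0]$ and vanishes exactly on $[x,1]$. Then $\lambda(X)\leq0$, so $p^x_t$ is supported in $[x,1]$. Likewise it is supported in $[-1,x]$ for $x<0$. Hence $p^x_t\to\delta_0$ as $x\to0$. But a test function equal to $y^{2/3}$ on $[x,1]$ gives
\[
p^x_t(y^{2/3})\geq\frac23\int_0^tp^x_s(1-y^2)\,\dd s\longrightarrow\frac{2t}3\qquad(x\downarrow0),
\]
a contradiction. To obtain a cocycle in general one must therefore enlarge the algebra.

\section{A Dilation Theorem for Generators and Cocycles.}

A vector cocycle $V$ on $H$ is called \emph{contractive} if $u\otimes g^\otimes_t\mapsto V_t(g)u$ extends to a contraction $H\otimes\mathcal{F}_t\to H$ for every $t$. In that case $T_t=V_t(0)$ is a contraction semigroup, and
\begin{equation}\label{holder}
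\|V_t(f)-V_t(g)\|\leq\|f_t^\otimes-g_t^\otimes\| .
\end{equation}
We call $V$ \emph{continuous} if $T$ is strongly continuous.

A CP cocycle over $\B$ is \emph{continuous} if $\phi_t(0,X,0)\to X$ in norm as $t\downarrow0$, for every $X$. It is \emph{w*-continuous} if $\B$ is a von Neumann algebra, the maps $\phi_t(f,\cdot,g)$ are normal, and this convergence holds in the w*-topology. Each continuous contractive vector cocycle defines a w*-continuous contractive CP cocycle $V_t(f)^\dagger XV_t(g)$ over $B(H)$. The next theorem shows that these examples are universal.

\begin{theorem}\label{dilation}
\textup{(a)} Let $\bl$ be conditionally CP with $\ba(I)\leq0$. Then there are a faithful representation $\pi$ of $\B$ and a continuous contractive vector cocycle $V$ such that $V_t(f)^\dagger\pi(X)V_t(g)$ is a CP solution with initial value $\pi$.

\textup{(b)} Let $\phi$ be a continuous or w*-continuous contractive CP cocycle over $\B$. Then there are a faithful representation $\pi$, normal in the second case, and a continuous contractive vector cocycle $V$ such that
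\begin{equation}\label{inner}
\pi\left(\phi_t(f,X,g)\right)=V_t(f)^\dagger\pi(X)V_t(g),\qquad X\in\B .
\end{equation}
\end{theorem}

For $J=\emptyset$, part (b) is close to the dilation theorems of \cite{BS,MS}. The cocycles of Lemma \ref{chains} are never continuous, since they shift a discrete direct sum. We repair this with a space of sections modelled on the regular representation of a product system \cite{Ar2}.

\begin{lemma}\label{regular}
Let $\pi$ be a faithful representation of $\B$ and $V$ a contractive vector cocycle on $H$, such that $T_t^\dagger\pi(X)T_t\to\pi(X)$ weakly as $t\downarrow0$ for all $X\in\B$. Then there are a faithful representation $\tilde\pi$, normal if $\pi$ is, and a continuous contractive vector cocycle $\tilde V$, such that
\[
V_t(f)^\dagger\pi(X)V_t(g)\longmapsto\tilde V_t(f)^\dagger\tilde\pi(X)\tilde V_t(g)
\]
extends to a linear contraction on the closed span of all the operators on the left.
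\end{lemma}

\begin{proof}
Expanding $\|\pi(X)T_tu-T_t\pi(X)u\|^2$ and using the hypothesis for $X^\dagger X$, $X$ and $I$, we see that $[\pi(X),T_t]\to0$ strongly. Also $T_tV_r(g)=V_{r+t}(g')$ and $V_r(g)T_t=V_{r+t}(g'')$, where $g'=g1_{[0,r)}$ and $g''$ is $g'$ delayed by $t$. So $[V_r(g),T_t]\to0$ in norm, by (\ref{holder}).

Let $\mathcal{Z}$ be the space of bounded, compactly supported functions $\zeta:\mathbb{R}_+\to H$ such that
\begin{equation}\label{section}
\lim_{t\downarrow0}\|\zeta(s+t)-T_t\zeta(s)\|=0\qquad\text{for every }s\geq0 .
\end{equation}
Since $T_t^\dagger T_t\to I$ weakly, $\langle\zeta(s)|\zeta'(s)\rangle$ is right-continuous in $s$, hence measurable. Let $\tilde H$ be the separated completion of $\mathcal{Z}$ for the inner product $\int_0^\infty\langle\zeta(s)|\zeta'(s)\rangle\dd s$. Put
\[
(\tilde\pi(X)\zeta)(s)=\pi(X)\zeta(s),\qquad(\tilde V_t(g)\zeta)(s)=V_t(g)\zeta(s-t),
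\]
the latter being zero for $s<t$. The two commutator estimates show that these operators preserve $\mathcal{Z}$. They form a representation and a vector cocycle, and
\[
\langle\tilde V_t(f)\zeta|\tilde\pi(X)\tilde V_t(g)\zeta'\rangle=\int_0^\infty\langle\zeta(s)|V_t(f)^\dagger\pi(X)V_t(g)\zeta'(s)\rangle\,\dd s .
\]
This formula gives their boundedness, the contractivity of $\tilde V$, and the required linear contraction. By (\ref{section}) and dominated convergence,
\[
\|\tilde T_t\zeta-\zeta\|^2=\int_0^t\|\zeta(s)\|^2\dd s+\int_0^\infty\|T_t\zeta(s)-\zeta(s+t)\|^2\dd s\longrightarrow0 ,
\]
so $\tilde V$ is continuous. The functions $\zeta_\varepsilon(s)=\varepsilon^{-1/2}1_{[0,\varepsilon)}(s)T_su$ belong to $\mathcal{Z}$, and $\langle\zeta_\varepsilon|\tilde\pi(X)\zeta_\varepsilon\rangle\to\langle u|\pi(X)u\rangle$ as $\varepsilon\downarrow0$. So $\tilde\pi$ is faithful.

If $\pi$ is normal, then $s\mapsto\langle\zeta(s)|\pi(\cdot)\zeta(s)\rangle$ is a bounded, weakly right-continuous function into the predual $\B_*$. Its values lie in the closed span of its values at rational points, so it is Bochner integrable by Pettis' theorem. Its integral $\langle\zeta|\tilde\pi(\cdot)\zeta\rangle$ is therefore normal.
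\end{proof}

\begin{proof}[Proof of Theorem \ref{dilation}]
(a) Take $\pi$, restricted to $\B$, and $V$ from the proof of Theorem \ref{exist}. The solution $V_t(f)^\dagger\pi(X)V_t(g)$ is contractive and norm continuous in $t$. So $V$ is contractive and Lemma \ref{regular} applies. The linear contraction of that lemma preserves norm continuity and the equation (\ref{weak}), whose integral is a norm limit of Riemann sums.

(b) Apply Lemma \ref{chains} over $\B$ to the net of all partitions, with $\psi_j=\phi_{\tau_j}$ and $b_c=\|c\|^2$. For fixed $s,t,f,g$, the cocycle identity gives $\psi_{s,t}(f,\cdot,g)=\phi_t(f,\cdot,g)$ eventually. Hence (\ref{inner}) holds, and $V$ is contractive.

In the w*-continuous case, restrict to the normal part of $\pi$, that is, to the closed reducing subspace of vectors $u$ for which $\langle u|\pi(\cdot)u\rangle$ is normal. It contains $\h$, and by (\ref{inner}) it is invariant under every $V_t(g)$. So the restricted representation is faithful and normal, and (\ref{inner}) persists. In both cases Lemma \ref{regular} now applies, and its linear contraction preserves (\ref{inner}).
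\end{proof}

\section{The Structure of CP Cocycles with Unbounded Generators.}

A vector cocycle should satisfy $\dd V+KV\dd t+\sum_nK_nV\dd A^n_0=0$, as in \cite{B1}. In the unbounded case the coefficients cannot be separated, because the generators of the semigroups $V_t(c)$ need not have a dense common domain. This obstruction was found for operator cocycles by Journ\'e \cite{J}; see also \cite{LW3}. We therefore treat the row $\bK=(K,K_\bullet)$ as one operator whose domain need not be a direct sum, a device borrowed from the theory of passive linear systems \cite{St}.

Write $\xi=(\xi^0,\xi^\bullet)$ for the vectors of $H\otimes\hat\kk=H\oplus(H\otimes\kk)$. A linear operator $\bK$ from a subspace $\mathcal{D}\subseteq H\otimes\hat\kk$ to $H$ is \emph{passive} if
\begin{equation}\label{passive}
2\,\mathrm{Re}\langle\xi^0|\bK\xi\rangle+\|\xi^\bullet\|^2\geq0,\qquad\xi\in\mathcal{D}.
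\end{equation}
It is \emph{maximal passive} if, in addition, $\Theta\xi=(\xi^0+\bK\xi,\xi^\bullet)$ maps $\mathcal{D}$ onto $H\otimes\hat\kk$. For $c\in\kk_0$ put $K_cu=\bK(u\otimes\hat c)$, on the domain of those $u$ for which $u\otimes\hat c\in\mathcal{D}$.

\begin{theorem}\label{vector}
The formula $V_t(c)=e^{-tK_c}$ defines a bijection between the maximal passive operators and the continuous contractive vector cocycles. For each corner, the vectors $u\otimes\hat c\in\mathcal{D}$ with $c$ supported in $J_0$ span a dense subspace of $H\otimes\C^{1+d}$, which is a core for the restriction of $\bK$ to $\mathcal{D}\cap(H\otimes\C^{1+d})$.
\end{theorem}

\begin{proof}
For a passive $\bK$ and $z>0$, (\ref{passive}) gives
\begin{equation}\label{apriori}
z^2\|\xi^0\|^2+\|\bK\xi\|^2\leq\|z\xi^0+\bK\xi\|^2+z\|\xi^\bullet\|^2 .
\end{equation}
Thus $\|\Theta\xi\|$ is equivalent to the graph norm. In particular a maximal passive operator is closed and has no proper passive extension.

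Let $\bK$ be maximal passive. Then $K_0$ is accretive and $1+K_0$ is onto, so $z+K_0$ is invertible for all $z>0$. Every $v\in H\otimes\kk$ occurs as some $\xi^\bullet$. Correcting $\xi^0$ by a vector of the domain of $K_0$, we obtain a unique $\xi=(B_zv,v)\in\mathcal{D}$ with $z\xi^0+\bK\xi=0$. By (\ref{apriori}), $\|B_z\|\leq z^{-1/2}$. For $z>\|c\|^2$ and any $w\in H$, the equation
\[
u=(z+K_0)^{-1}w+B_z(u\otimes c)
\]
therefore has a solution. It satisfies $u\otimes\hat c\in\mathcal{D}$ and $(z+K_c)u=w$. Since $K_c+\|c\|^2/2$ is accretive, $-K_c$ generates a strongly continuous semigroup. Ordered products of these semigroups define a continuous vector cocycle $V$.

To prove contractivity, take $m_{ij}(s)$ as in (\ref{energy}), and put $x_i(s)=V_s(f_i)u_i$ and $q(s)=\sum m_{ij}\langle x_i|x_j\rangle$. Consider an interval on which each $f_i$ has a constant value $c_i$. If $x_i$ starts there in the domain of $K_{c_i}$, then with $\xi_i=x_i\otimes\hat c_i$,
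\[
q'=-\sum_{i,j}m_{ij}\left(\langle\bK\xi_i|\xi_j^0\rangle+\langle\xi_i^0|\bK\xi_j\rangle+\langle\xi_i^\bullet|\xi_j^\bullet\rangle\right)\leq0 ,
\]
by (\ref{passive}) and the Schur product theorem. By density $q$ is nonincreasing on the interval for arbitrary starting vectors. So $q(t)\leq q(0)$, which is contractivity.

Conversely, let $V$ be continuous and contractive. By (\ref{holder}) each $V_t(c)$ is a strongly continuous semigroup; call its generator $-K'_c$. For $u_i$ in the domain of $K'_{c_i}$, differentiate
\[
\Big\|\sum_iV_t(c_i)u_i\Big\|^2\leq\sum_{i,j}\langle u_i|u_j\rangle e^{t\langle c_i|c_j\rangle}
\]
at $t=0$, where equality holds. This shows that $2\,\mathrm{Re}\langle\xi^0|w\rangle+\|\xi^\bullet\|^2\geq0$ for all $(\xi,w)$ in the closed span $\Gamma$ of the pairs $(u\otimes\hat c,K'_cu)$. If $(0,w)\in\Gamma$, then $\mathrm{Re}\langle u|K'_0u+zw\rangle\geq0$ for all complex $z$ and all $u$ in the domain of $K'_0$, so $w=0$. Thus $\Gamma$ is the graph of a closed passive operator $\bK$, and $\Theta$ has closed range.

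The images under $\Theta$ of the vectors $u\otimes\hat0$ fill $H\oplus0$. The images of the vectors $u\otimes\hat c$ have second components $u\otimes c$, which are total in $H\otimes\kk$. So $\Theta$ is onto and $\bK$ is maximal passive. The generator $-K_c$ extends the generator $-K'_c$, so they coincide. Any other maximal passive operator giving $V$ is closed, hence extends $\bK$, hence equals it.

The same totality argument, with $c$ supported in $J_0$, proves the statement about cores. Density in $H\otimes\C^{1+d}$ holds because each $K_c$ is densely defined.
\end{proof}

Combining this with the dilation theorem, we obtain the general form of the generators.

\begin{theorem}\label{structure}
The following are equivalent:
\begin{enumerate}
\item[(i)] The matrix $\bl$ is conditionally CP and $\ba(I)\leq0$.
\item[(ii)] There are a faithful representation $\pi$ of $\B$ on a space $H$ and a maximal passive operator $\bK$ such that
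\begin{equation}\label{general}
\langle\xi|\pi(\bl(X))\eta\rangle=-\langle\bK\xi|\pi(X)\eta^0\rangle-\langle\xi^0|\pi(X)\bK\eta\rangle
\end{equation}
for all $X\in\A$ and all $\xi,\eta\in\mathcal{D}$ with finitely many nonzero components.
\item[(iii)] There are a faithful representation $\pi$ of $\B$ on a space $H$ and a w*-continuous contractive CP cocycle over $B(H)$ whose composition with $\pi$ is a CP solution with initial value $\pi$.
\end{enumerate}
Moreover, the w*-continuous contractive CP cocycles over a von Neumann algebra $\B$ are exactly the $\B$-valued families given by (\ref{inner}), where $\pi$ is faithful and normal and $V$ is generated by a maximal passive operator.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Take $\pi$ and $V$ from Theorem \ref{dilation}(a), and $\bK$ from Theorem \ref{vector}. Let $u,v$ lie in the domains of $K_a,K_c$. Differentiating $\langle V_t(a)u|\pi(X)V_t(c)v\rangle$ at $t=0$ gives (\ref{general}) for $\xi=u\otimes\hat a$ and $\eta=v\otimes\hat c$. In each corner both sides are continuous in the graph norm, so the core property gives (\ref{general}) in general.

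(ii)$\Rightarrow$(iii). Let $V$ be generated by $\bK$. For $u,v$ as above, (\ref{general}) gives
\[
\frac{\dd}{\dd t}\langle V_t(a)u|\pi(X)V_t(c)v\rangle=\langle V_t(a)u|\pi(\lambda(a,X,c))V_t(c)v\rangle .
\]
The integrated identity extends to all $u,v$ by density, and to step functions by the cocycle identity. So $V_t(f)^\dagger\pi(X)V_t(g)$ satisfies (\ref{weak}).

(iii)$\Rightarrow$(i) is contained in Theorem \ref{exist}.

By Theorems \ref{dilation}(b) and \ref{vector}, every w*-continuous contractive CP cocycle has the stated form. Conversely, (\ref{inner}) identifies $\phi$ with the restriction of such a cocycle over $B(H)$ to the invariant von Neumann subalgebra $\pi(\B)$.
\end{proof}

For countable $J$, the substitution (\ref{rescale}) removes the condition $\ba(I)\leq0$, at the cost of contractivity. Thus every conditionally CP matrix with countably many noise channels gives a w*-continuous CP cocycle, over a von Neumann algebra containing $\B$, which solves (\ref{qsde}).

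The identity (\ref{general}) is (\ref{form}) with the CP part absorbed into the representation. Some change of representation is to be expected, since there are CP semigroups over $B(\h)$ which are not of standard form on $\h$ \cite{SHW}. The right side of (\ref{general}) is a densely defined form for every $X\in\B$. It is the form-generator of the cocycle (\ref{inner}), even when no equation (\ref{qsde}) is satisfied. The intrinsic criterion of Theorem \ref{exist} does use the norm density of $\A$, and we do not claim it for domains that are only w*-dense.

\end{document}
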